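# The exact efficiency range of profile likelihood in the shape invariant model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $J$ shifted and rescaled copies of an unknown periodic function $f$ at $n$ points, in Gaussian noise of variance $\sigma^2$. Vimond proved that the profile likelihood estimator with Fourier cutoff $m\to\infty$ is efficient if $J$ is fixed, $f'$ has an absolutely convergent Fourier series, and $m^4/n\to0$. We assume only $f'\in L^2$ as smoothness and allow an arbitrary sequence $J=J_n$. We prove that the estimator is efficient if and only if the truncation error of $f'$ vanishes, $m^3/(nJ)\to0$, and $\limsup m/\sqrt n\le\|f'\|/\sigma$. For fixed $J$ we also find the limit law of the estimated shifts beyond the efficient range, for all $m=o(n^{2/5})$.

## 1. Introduction

### 1.1 Model and estimator

For $2\pi$-periodic functions put $\langle g_1,g_2\rangle=\int_0^{2\pi}g_1g_2\,dt/2\pi$, with norm $\|\cdot\|$, and $T_xg=g(\cdot-x)$. Let $V_m$ be the space of real mean-zero trigonometric polynomials of degree at most $m$. Let $P_m$ be the projection on $V_m$, and $f_m=P_mf$. We observe
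$$Y_{ij}=a_jf(t_i-\theta_j)+\upsilon_j+\sigma e_{ij},\qquad t_i=2\pi(i-1)/n,\quad i\le n,\ j\le J,$$
with independent standard Gaussian $e_{ij}$. Throughout we assume:

**(A1)** $f$ and $\sigma>0$ are fixed. The function $f$ has mean zero, belongs to $H^1$ (that is, $f'\in L^2$), has minimal period $2\pi$, and satisfies $T_\pi f\ne-f$.

**(A2)** $J=J_n\ge2$ is arbitrary and $(\theta,a,\upsilon)$ may depend on $n$. We have $\sum_ja_j^2=J$ and $0<a_-\le|a_j|\le a_+$ for constants $a_\pm$.

The condition $f\in H^1$ says exactly that the Fisher information for a shift is finite. The last two conditions in (A1) are needed for identifiability, also in [1]. For instance, if $T_\pi f=-f$, then $(a_j,\theta_j)$ and $(-a_j,\theta_j+\pi)$ give the same law.

For a cutoff $1\le m=m_n<n/2$, the estimator $(\hat\theta,\hat a,\hat\upsilon)$ of [1] minimises
$$\sum_{i,j}\bigl(Y_{ij}-b_jg(t_i-\vartheta_j)-\nu_j\bigr)^2$$
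over $(\vartheta,b,\nu)$ with $\sum b_j^2=J$ and over $g\in V_m$. Ties are broken as described in Section 2.

Shifts are defined up to a common rotation, and amplitudes up to a common sign. We therefore define the shift errors by
$$\hat x_j\equiv\hat\theta_j-\theta_j+s\pmod{2\pi},\qquad|\hat x_j|\le\pi,$$
where $s$ minimises $\sum a_j^2\hat x_j^2$. We choose the sign so that $\sum a_j\hat a_j\ge0$. Minimality in $s$ implies $\sum a_j^2\hat x_j=0$.

### 1.2 Previous results

**Fixed $J$.** Vimond [1, Theorem 3.1] proves efficiency when $\sum_l|l||c_l(f)|<\infty$, $m\to\infty$ and $m^4/n\to0$. Here the $c_l(f)$ are the Fourier coefficients of $f$.

For pure shifts, Gamboa, Loubes and Maza [2] prove asymptotic normality of a generally inefficient estimator with fixed Fourier weights. Their conditions on the weights correspond formally to $m^3=o(n)$ and $m^5=o(n^2)$. For one symmetric curve in white noise, a relative variance term of order $m^3/n$ appears in the second-order theory of Dalalyan, Golubev and Tsybakov [3]. These works anticipate the exponents that we obtain for fixed $J$. Andresen and Spokoiny [4] study critical dimensions for profile estimators over a general class of models.

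**Growing $J$.** The best bound I know is due to Bigot and Gendre [5, Theorem 3.1]. For pure shifts confined to a short arc and $f$ in an $H^2$ ball, they bound the mean squared shift error by
$$\frac Cn\Bigl(1+\frac{m^5}{\sqrt n}\Bigr)\Bigl(1+\frac{m^{3/2}J^3}{\sqrt n}\Bigr).$$
This gives the rate $1/n$, with an unspecified constant, for bounded $m$ and $J=O(n^{1/6})$. The van Trees lower bound is $(1+o(1))\sigma^2/(n\|f'\|^2)$; see [6] and [5, Section 5].

### 1.3 New results

Write $\operatorname{av}_j=J^{-1}\sum_j$. For vectors indexed by $j$, with entries in $\mathbb R$ or $\mathbb R^2$, put $v\cdot v^*=\operatorname{av}_j v_j^{\mathsf T}v_j^*$ and $|v|^2=v\cdot v$. Thus $|a|=1$. Products such as $ax$ are coordinatewise. Let $\Pi v=v-(a\cdot v)a$ and $\varepsilon=\sigma/\sqrt n$.

Attach to a pair $(x,b)$ the standardised coordinates
$$h=(u,w),\qquad u_j=\|f'\|a_jx_j/\varepsilon,\qquad w_j=\|f\|(b_j-a_j)/\varepsilon.$$
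Let $\hat h=(\hat u,\hat w)$ correspond to $(\hat x,\hat a)$. With $\bar m=\lfloor(n-1)/2\rfloor$, the scores $G=(G^1,G^2)$ are
$$G^1_j=-\frac{\sum_ie_{ij}f_{\bar m}'(t_i-\theta_j)}{\sqrt n\,\|f'\|},\qquad G^2_j=\frac{\sum_ie_{ij}f_{\bar m}(t_i-\theta_j)}{\sqrt n\,\|f\|}.$$
We write $\Pi G=(\Pi G^1,\Pi G^2)$. The shift risk, relative to the information bound, is
$$\mathcal R_n=\frac{n\|f'\|^2}{\sigma^2(J-1)}\,E\sum_ja_j^2\hat x_j^2=\frac J{J-1}E|\hat u|^2 .$$

**Theorem 1.** *Assume (A1) and (A2). For every cutoff sequence, $\liminf\mathcal R_n\ge1$. The following statements are equivalent.*

*(i) The cutoff satisfies*
$$\text{(C0)}\ \ \|f'-f_m'\|\to0,\qquad\text{(C1)}\ \ \frac{m^3}{nJ}\to0,\qquad\text{(C2)}\ \ \limsup\frac m{\sqrt n}\le\frac{\|f'\|}\sigma .$$

*(ii) $E|\hat h-\Pi G|^2\to0$.*

*(iii) $\mathcal R_n\to1$.*

*(iv) $|\hat u-\Pi G^1|\to0$ in probability.*

Statement (ii) is asymptotic linearity with the efficient influence function; see Section 2. The levels $\hat\upsilon_j$ are efficient for every cutoff. When $m\to\infty$, the theorem reads as follows.

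| Number of curves | Efficiency holds exactly when |
|---|---|
| $J$ fixed | $m=o(n^{1/3})$ |
| $J=O(\sqrt n)$ | $m=o((nJ)^{1/3})$ |
| $J/\sqrt n\to\infty$ | $m\le(1+o(1))\sqrt n\,\lVert f'\rVert/\sigma$ |

The first line contains Vimond's theorem, under minimal smoothness and with a converse. Any $m\to\infty$ with $m=o(n^{1/3})$ attains the optimal constant for every sequence $J_n$, however fast it grows. To my knowledge, the equivalence, efficiency for unrestricted $J_n$, and the threshold (C2) are new.

**Theorem 2.** *Let $J$ and $a$ be fixed. Assume (C0) and $m=o(n^{2/5})$, and put*
$$\kappa_n=\frac{2\sigma^2}{nJ\|f'\|^2}\sum_{l=1}^ml^2 .$$
*Then*
$$\sqrt{\frac n{1+\kappa_n}}\,(\hat x_j-\hat x_1)_{j=2}^J\Rightarrow\mathcal N\Bigl(0,\ \frac{\sigma^2}{\|f'\|^2}\bigl[\operatorname{diag}(a_2^{-2},\dots,a_J^{-2})+a_1^{-2}\mathbf 1\mathbf 1^{\mathsf T}\bigr]\Bigr).$$

The limiting matrix is Vimond's efficient covariance, so $1+\kappa_n$ is the exact variance inflation.

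Both theorems are asymptotic at a fixed $f$, as in [1]. The bound of [5] is nonasymptotic and uniform over a Sobolev ball. For growing $J$, our statements concern averages over the curves.

### 1.4 Tools and conventions

We use the following classical facts [8, 9, 10]. Here $\gamma$ is a standard Gaussian vector.

* **Quadratic forms.** For symmetric $\mathsf M$ and $q\ge2$, $\|\gamma^{\mathsf T}\mathsf M\gamma-\operatorname{tr}\mathsf M\|_{L^q}\le C(\sqrt q\|\mathsf M\|_{\rm HS}+q\|\mathsf M\|_{\rm op})$.
* **Concentration.** If $F$ is $K$-Lipschitz, then $P(F(\gamma)>EF(\gamma)+t)\le e^{-t^2/2K^2}$.
* **Sudakov–Fernique.** Of two Gaussian processes with the same mean function, the one with larger increment variances has the larger expected supremum.
* **Anderson.** Among balls of a given radius, the centred ball has the largest centred Gaussian measure.
* **Hardy–Littlewood.** The maximal operator on the circle is bounded on $L^q$ for $q>1$.

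Constants $c,C>0$ do not depend on $n,m,J$. The symbol $O_*(1)$ denotes random variables that are bounded in every $L^q$, $q<\infty$, and do not depend on the point $(x,b)$.

## 2. Reduction

Let $\langle\cdot,\cdot\rangle_n$ be the empirical inner product on the grid. It agrees with $\langle\cdot,\cdot\rangle$ on $V_{\bar m}\oplus\mathbb R$. Hence
$$\langle\xi_j,g\rangle=n^{-1/2}\sum_ie_{ij}g(t_i-\theta_j),\qquad g\in V_{\bar m},$$
defines independent standard Gaussian elements $\xi_j$ of $V_{\bar m}$. In this notation
$$G_j=\bigl(-\langle\xi_j,f'\rangle/\|f'\|,\ \langle\xi_j,f\rangle/\|f\|\bigr).$$
Let $G^{(k)}$ be the same expression with $P_k\xi_j$ in place of $\xi_j$.

Cauchy–Schwarz within each residue class of frequencies modulo $n$ gives
$$\sup_s\|T_s(f-f_{\bar m})\|_n^2\le\frac{\pi^2}{n^2}\sum_{|l|\ge n/2}l^2|c_l(f)|^2=o(n^{-2}).\tag{1}$$
The least squares level is the row mean. Therefore $\hat\upsilon_j-\upsilon_j=\sigma n^{-1}\sum_ie_{ij}+o(1/n)$, uniformly in $j$.

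Let $y_j\in V_m$ be the least squares projection of row $j$. By (1),
$$T_{-\theta_j}y_j=a_jf_m+r_j+\varepsilon P_m\xi_j,\qquad\max_j\|r_j\|=o(\varepsilon^2),\tag{2}$$
with deterministic $r_j\in V_m$. Profiling out $g$ shows that $(\hat x,\hat a)$ maximises
$$Q(x,b)=\bigl\|\operatorname{av}_jb_jT_{-x_j-\theta_j}y_j\bigr\|^2,\qquad|b|=1 .$$
To break ties, rotate each $y_j$ so that its first Fourier coefficient is positive, select a maximiser measurably, and rotate back. The estimator is then a function of $(y_j)$ that is equivariant under separate rotations of the $y_j$.

For a set of frequencies $B\subset[1,m]$, with projection $P_B$, define
$$S=\operatorname{av}_ja_jb_jT_{-x_j}f_m,\qquad\Gamma=\|f_m\|^2-\|S\|^2,$$
$$X_B=\operatorname{av}_jb_jT_{-x_j}P_B\xi_j,\qquad N_B=\|X_B\|^2 .$$
We omit $B$ when $B=[1,m]$. The field $N_B$ is additive over disjoint sets $B$. Since $\|S\|\le\|f\|$ and $\varepsilon\|X\|\le\varepsilon(\operatorname{av}\|P_m\xi_j\|^2)^{1/2}=O_*(1)$, we have, uniformly in $(x,b)$,
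$$Q=\|f_m\|^2-\Gamma+2\varepsilon\langle S,X\rangle+\varepsilon^2N+o(\varepsilon^2)O_*(1).\tag{3}$$

Call $(x,b)$ *admissible* if $\max|x_j|\le2\pi$, $|b|=1$ and $\operatorname{av}a_j^2x_j=0$. Put $d=|x|+|b-a|$, so that $d\asymp\varepsilon|h|$. Note that $a\cdot b=1-|b-a|^2/2$.

**Why (ii) is efficiency.** Fix $J$ and the parameters. Perturb $(\theta,a,\upsilon,f)$ to first order by $\varepsilon(\dot\theta,\dot a,\dot\upsilon,g)$, where $\sum a_j^2\dot\theta_j=\sum a_j\dot a_j=0$ and $g$ is a mean-zero trigonometric polynomial. By (1) and the $L^2$-differentiability of $s\mapsto T_sf$, the log-likelihood ratio is
$$\sum_j\Bigl[\langle\xi_j,\mu_j\rangle-\tfrac12\|\mu_j\|^2+\dot\upsilon_jn^{-1/2}\sum_ie_{ij}-\tfrac12\dot\upsilon_j^2\Bigr]+o_P(1),$$
where $\mu_j=-a_j\dot\theta_jf'+\dot a_jf+a_jg$. The three parts of $(\mu_j)_j$ are mutually orthogonal, and the score for $\sigma$ is orthogonal to all these scores. So the model is locally asymptotically normal, and $\Pi G$ is the efficient influence term for $h$. Asymptotic linearity with this term gives regularity and efficiency [7, Proposition 5.3].

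## 3. The three terms of the criterion

### 3.1 The signal

Put $\phi_j=b_jT_{-x_j}f_m$ and $\Gamma_j=\|\phi_j-a_jf_m\|^2$.

**Lemma 1.** *Assume (C0). For large $n$ the following hold at admissible points.*

*(a) $\Gamma_j\le2\varepsilon^2|h_j|^2$. If $|x_j|\le\pi$, then $\Gamma_j\ge c\varepsilon^2|h_j|^2$. Moreover $\Gamma_j=(1+o(1))\varepsilon^2|h_j|^2$, uniformly as $n\to\infty$ and $\varepsilon|h_j|\to0$.*

*(b) $\Gamma=\operatorname{av}\Gamma_j-\|S-f_m\|^2$, and $\|S-f_m\|=o(d)$ uniformly as $d\to0$.*

*(c) $\Gamma(\hat x,\hat a)\ge c\varepsilon^2|\hat h|^2$.*

*Proof.* (a) The upper bound is the triangle inequality. The expansion follows from (C0) and the identity
$$\Gamma_j=(b_j-a_j)^2\|f_m\|^2+a_jb_j\|T_{x_j}f_m-f_m\|^2 .$$

By (A1), the Fourier support of $f$ has greatest common divisor 1 and contains an even integer. Let $m_0$ be the least integer for which $g=f_{m_0}$ has both properties. By (C0), $m\ge m_0$ eventually. For $|x|\le\pi$ we have $\|T_xg-g\|^2\ge cx^2$ and $\|T_xg+g\|^2\ge c$. Also
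$$\|\beta T_xg-g\|^2=(|\beta|-1)^2\|g\|^2+|\beta|\,\|T_xg-\operatorname{sign}(\beta)g\|^2 .$$
By homogeneity and monotonicity in $m$, it follows that
$$\|\beta T_xf_m-\alpha f_m\|^2\ge c\{(\beta-\alpha)^2+\alpha^2x^2\},\qquad\alpha,\beta\in\mathbb R,\ |x|\le\pi.\tag{4}$$
This gives the lower bound.

(b) For every $g$,
$$\operatorname{av}\|\phi_j-a_jg\|^2=\Gamma+\|g-S\|^2.\tag{5}$$
Taking $g=f_m$ gives the identity. By admissibility,
$$S-f_m=\operatorname{av}a_j^2(T_{-x_j}f_m-f_m-x_jf_m')+O(d^2).$$
Since $f\in H^1$, for each $\eta>0$ the bracket has norm at most $\eta|x_j|+C_\eta x_j^2$. This proves (b).

(c) Work at $(x,b)=(\hat x,\hat a)$. By (5) with $g=S$, some $k$ satisfies $\|\phi_k/a_k-S\|^2\le\Gamma$. For $g=\phi_k/a_k$, (5) gives $\operatorname{av}\|\phi_j-a_jg\|^2\le2\Gamma$. The triangle inequality then gives $\bigl|\|g\|-\|f_m\|\bigr|\le\sqrt{2\Gamma}$. As $g$ is a multiple of $T_{-x_k}f_m$, there is a sign $s$ with
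$$\operatorname{av}_j\|\phi_j-sa_jT_{-x_k}f_m\|^2\le8\Gamma .$$
By (4), $|sb-a|^2+\operatorname{av}_j a_j^2\operatorname{dist}(x_j-x_k,2\pi\mathbb Z)^2\le C\Gamma$. By our choice of sign and rotation, the left side is at least $|b-a|^2+|ax|^2$. ∎

### 3.2 The linear noise term

**Lemma 2.** *At admissible points write*
$$\langle S,X\rangle=\langle f_m,X(0,a)\rangle+\varepsilon\,h\cdot G^{(m)}+\mathrm{Rem}.$$
*Then $|\mathrm{Rem}|\le O_*(1)d$. For any $\delta_n\to0$, we also have $\sup_{0<d\le\delta_n}|\mathrm{Rem}|/d=o_P(1)$.*

*Proof.* Let $Z_j(x)=\langle T_xf_m,\xi_j\rangle$, a stationary periodic Gaussian process. Then
$$\langle S,X\rangle=\operatorname{av}_{j,k}a_kb_kb_jZ_j(x_j-x_k).$$
Fix an integer $K$ and split $f_m$ into $f_{m\wedge K}$ and the remaining tail. We obtain
$$|Z_j(x)-Z_j(0)-xZ_j'(0)|\le U_jx^2+D_j|x|.\tag{6}$$
Here $U_j=K^2\|f\|\|P_K\xi_j\|$, and $D_j$ is twice the Hardy–Littlewood maximal function at $0$ of the derivative of the tail process. Stationarity and the maximal inequality give
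$$\|D_j\|_{L^q}\le C_q\|f'-f_K'\| .$$

Since $|x_j|\le2\pi$, we have $|bx|\le Cd$. For the same reason, every vector $v$ satisfies
$$|xv|\le(\operatorname{av}x_j^4)^{1/4}(\operatorname{av}v_j^4)^{1/4}\le Cd^{1/2}(\operatorname{av}v_j^4)^{1/4}.\tag{7}$$
Using also $\operatorname{av}|a_kb_k|\le1$, the errors (6) contribute at most $C|D|d+O_*(1)d^{3/2}$ to $\langle S,X\rangle$.

The affine parts of the $Z_j$ contribute
$$(a\cdot b)\operatorname{av}b_j\{Z_j(0)+x_jZ_j'(0)\}-(\operatorname{av}a_kb_kx_k)\operatorname{av}b_jZ_j'(0).$$
Here $a\cdot b=1+O(d^2)$ and $\operatorname{av}a_kb_kx_k=\operatorname{av}a_k(b_k-a_k)x_k=O(d^2)$. By (7), the last display equals
$$\operatorname{av}\{b_jZ_j(0)+a_jx_jZ_j'(0)\}$$
up to $O_*(1)d^{3/2}$. This is the stated main term.

Thus $|\mathrm{Rem}|\le C|D|d+O_*(1)d^{3/2}$ for each fixed $K$. Since $d$ is bounded, the first claim follows. The second follows by letting $n\to\infty$ and then $K\to\infty$. ∎

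### 3.3 The quadratic noise term

For $M=\max B$ put
$$\rho_B=\varepsilon M\bigl(1+\sqrt{\#B/J}\bigr),\qquad\omega_n=\varepsilon\bigl(\sqrt{m\log n/J}+\log n\bigr),$$
with $\rho_\emptyset=0$. We always have $\omega_n\le C\sqrt{\log n}$.

**Lemma 3.** *Over all points with $\max|x_j|\le2\pi$ and $|b|=1$, for fixed $q$ and $0<\delta\le r$:*

*(a) $\bigl\|\sup_{|h|\le r}|N_B(x,b)-N_B(0,a)|\bigr\|_{L^q}\le C_q\rho_Br$.*

*(b) $\bigl\|\sup\{|N_B(x,a)-N_B(x^*,a)|:|u|,|u^*|\le r,\ |u-u^*|\le\delta\}\bigr\|_{L^q}\le C_q\rho_B\sqrt{r\delta}$.*

*(c) $|N_B(x,b)-N_B(x,a)|\le O_P(\omega_n)|w|$, uniformly.*

*Proof.* We use an elementary form of chaining for Gaussian chaos; compare [11]. Index the points by $p=(b-a,bx)\in\mathbb R^{2J}$, so that $|p|\le C\varepsilon|h|$. On the range of $P_B$,
$$\|b_jT_{-x_j}-b_j^*T_{-x_j^*}\|_{\rm op}\le(1+2\pi M)|b_j-b_j^*|+M|b_jx_j-b_j^*x_j^*| .$$
Write $X_B=\mathsf A_p\xi$. Then $\mathsf A_p\mathsf A_p^{\mathsf T}=J^{-1}\mathrm{Id}$ and $\|\mathsf A_p-\mathsf A_{p^*}\|_{\rm op}\le CMJ^{-1/2}|p-p^*|$.

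The matrix of the quadratic form $N_B(p)-N_B(p^*)$ therefore has trace zero, rank at most $4\#B$, and operator norm at most $CM|p-p^*|/J$. With $\bar q=\max(q,8J)$, this yields
$$\|N_B(p)-N_B(p^*)\|_{L^{\bar q}}\le K|p-p^*|,\qquad K=C_q\rho_B/\varepsilon .$$

The part of the index set with $|p|\le r$ has $r2^{-k}$-nets of size at most $(3\cdot2^k)^{2J}$. Consider all pairs from the nets of levels $k$ and $k+1$ at distance at most $4r2^{-k}$. The largest increment over these pairs has $L^{\bar q}$ norm at most
$$C2^{4Jk/\bar q}Kr2^{-k}\le CKr2^{-k/2}.$$
Sum from the level $k_0$ with $\delta\le r2^{-k_0}<2\delta$. By continuity,
$$\Bigl\|\sup_{|p|,|p^*|\le r,\ |p-p^*|\le\delta}|N_B(p)-N_B(p^*)|\Bigr\|_{L^q}\le CK\sqrt{r\delta}.\tag{8}$$
Rescaling gives (a) and (b).

For (c), take an $n^{-3}$-net of the whole index set, of size at most $e^{CJ\log n}$. Each $JN_B(p)$ is $\chi^2_{2\#B}$. Apply the quadratic form bound with exponent $J\log n$ on the net. Off the net, (8) contributes only $O(1)$. Hence
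$$\Lambda:=\sup_{x,b}|N_B(x,b)-2\#B/J|=O_P(\omega_n/\varepsilon).$$
For fixed $x$, the quadratic form $b\mapsto N_B(x,b)-(2\#B/J)|b|^2$ has norm at most $\Lambda$. Its values at $b$ and $a$ thus differ by at most $2\Lambda|b-a|$. ∎

## 4. Localisation and local expansion

Assume (C0) in this section.

**Lemma 4.** *With $R=1+\rho_{[1,m]}$, we have $|\hat h|\le O_*(1)R$.*

*Proof.* Apply Lemma 3(a) with $r=2^kR$, $k\ge0$, and sum over the dyadic shells. This gives, uniformly,
$$|N(x,b)-N(0,a)|\le O_*(1)(R^2+R^{1/2}|h|^{3/2}).$$
Now use $Q(\hat x,\hat a)\ge Q(0,a)$, formula (3), Lemma 1(c) and Lemma 2. They give
$$c|\hat h|^2\le O_*(1)\bigl(|\hat h|+R^2+R^{1/2}|\hat h|^{3/2}\bigr),$$
which implies the claim. ∎

We next construct an oracle point that depends only on low frequencies. Let $L=\min(m,\lceil\log n\rceil)$. Obtain $\bar G$ from $G^{(L)}$ by replacing all scalar entries of modulus greater than $\log n$ by zero. Define $(x^\circ,b^\circ)$ by
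$$u^\circ=\Pi\bar G^1,\qquad b^\circ=\frac{a+\varepsilon\Pi\bar G^2/\|f\|}{\bigl|a+\varepsilon\Pi\bar G^2/\|f\|\bigr|}.$$
This point is admissible for large $n$ and is a function of $P_L\xi$. By (C0), its coordinates $h^\circ$ satisfy
$$\max_j|h_j^\circ|\le C\log n,\qquad|h^\circ-\Pi G|+|h^\circ-\Pi G^{(m)}|=o_P(1).\tag{9}$$
By rotation invariance, the elements
$$\zeta_j=T_{-x_j^\circ}P_{(L,m]}\xi_j\tag{10}$$
are independent standard Gaussians in the range of $P_{(L,m]}$, and they are independent of $P_L\xi$.

When $J$ is large, a few curves may have large errors. Call $j$ an *outlier* of $h$ if $|h_j|>\varepsilon^{-3/4}$. Write $h=h^{\rm in}+h^{\rm out}$, where $h^{\rm out}$ is the restriction of $h$ to the outliers. The fraction of outliers is at most $\varepsilon^{3/2}|h|^2$.

**Lemma 5.** *There are random variables $K_n$ such that, at any random admissible points with $|h|=O_P(1)$,*
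$$\varepsilon^{-2}Q(x,b)=K_n-|h^{\rm in}-h^\circ|^2-\Omega+N_{(L,m]}(x,b)+o_P(1).\tag{11}$$
*Here $0\le\Omega\le2|h^{\rm out}|^2$, and $\Omega\ge c|h^{\rm out}|^2$ if $\max|x_j|\le\pi$.*

*If also $|h-h^*|=o_P(1)$ for some $h^*$ with $\max|h_j^*|\le C\log n$, then*
$$\varepsilon^{-2}Q(x,b)=K_n-|h-h^\circ|^2+N_{(L,m]}(x,b)+o_P(1).\tag{12}$$

The underlying bounds are uniform, so the points may depend on the noise in any way.

*Proof.* Let $\Omega$ be the contribution of the outliers to $\varepsilon^{-2}\operatorname{av}\Gamma_j$. Lemma 1 gives the bounds on $\Omega$ and
$$\varepsilon^{-2}\Gamma=|h^{\rm in}|^2+\Omega+o_P(1).$$
We have $a\cdot u=0$ and $a\cdot w=O_P(\varepsilon)$. By (9), $h\cdot G^{(m)}=h\cdot h^\circ+o_P(1)$. Also $|h^{\rm out}\cdot h^\circ|\le C\varepsilon^{3/4}|h|^2\log n=o_P(1)$.

Finally $\rho_{[1,L]}\to0$, so Lemma 3(a) gives $N_{[1,L]}(x,b)=N_{[1,L]}(0,a)+o_P(1)$. Insert these facts and Lemma 2 into (3), and complete the square. This proves (11).

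Under the extra hypothesis, $|h_j|\le2|h_j-h_j^*|$ at every outlier, for large $n$. Hence $|h^{\rm out}|=o_P(1)$, and (12) follows. ∎

## 5. Sufficiency: (i) implies (ii)

The next lemma bounds how much pure noise can be aligned by small shifts. Its strict inequality lets us include equality in (C2).

**Lemma 6.** *Suppose $m/J\to0$, and put*
$$F(r)=\sup\bigl\{\|\operatorname{av}a_jT_{-s_j/m}\zeta_j\|:\ s\in\mathbb R^J,\ |as|\le r\bigr\}.$$
*For $0<r_0<r_1$ there is $\eta>0$ such that*
$$P\bigl(F(r)\le r-\eta\text{ for all }r\in[r_0,r_1]\bigr)\to1 .$$

*Proof.* Fix a unit vector $g$ in the range of $P_{(L,m]}$. The processes $W_j(s)=\langle T_{s/m}g,\zeta_j\rangle$ are copies of a stationary Gaussian process $W$ with $EW(s)^2=1$ and $EW'(s)^2\le1$. We first show that
$$E\sup_{s\in\mathbb R}\{W(s)-s^2/2t\}\le t/2-\eta_0,\tag{13}$$
with $\eta_0>0$ uniform in $g$ and in $t$ in a compact subset of $(0,\infty)$.

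We may replace $W(s)$ by $W(s)-W(0)$. Let $R$ be an integer. On $|s|\le R$, compare with the process $s\gamma$, where $\gamma\sim\mathcal N(0,1)$. Sudakov–Fernique bounds the expected supremum there by
$$E\sup_{|s|\le R}\{s\gamma-s^2/2t\}=\frac t2-\frac t2E(|\gamma|-R/t)_+^2\le\frac t2-ce^{-CR^2}.$$

On $[k,k+1]$ we have
$$|W(s)-W(0)|\le A_k:=|W(0)|+|W(k)|+\int_k^{k+1}|W'| .$$
Jensen's inequality gives $Ee^{A_k^2/36}\le\sqrt2$. The same bound holds for negative $s$. The positive part of the supremum over $|s|\ge R$ therefore has expectation at most
$$C\sum_{k\ge R}e^{-ck^4}\le Ce^{-cR^4}.$$
The supremum over $|s|\le R$ is nonnegative, so the two bounds may be added. Taking $R$ large proves (13).

Let $F_g(r)=\sup_{|as|\le r}\operatorname{av}a_jW_j(s_j)$. Then
$$F_g(r)\le\frac r2+\operatorname{av}_j\sup_s\Bigl\{a_jW_j(s)-\frac{a_j^2s^2}{2r}\Bigr\}.$$
By (13) with $t=r/|a_j|$, we get $EF_g(r)\le r-a_-\eta_0$ for $r\in[r_0,r_1]$.

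The variable $F_g(r)$ is $J^{-1/2}$-Lipschitz in $\zeta$. The unit sphere has a $\delta$-net of size at most $(3/\delta)^{2m}$, and $F(r)\le(1-\delta)^{-1}\max_{g\in\rm net}F_g(r)$. Hence
$$F(r)\le\frac{r-a_-\eta_0+\delta}{1-\delta}$$
outside an event of probability at most $(3/\delta)^{2m}e^{-J\delta^2/2}$, which tends to zero. Take $\delta$ small, apply this on a fine finite grid of values of $r$, and use the monotonicity of $F$. ∎

Now assume (i). Then $\rho_{[1,m]}=O(1)$, so $|\hat h|=O_*(1)$ by Lemma 4. By uniform integrability and (9), it suffices to prove $|\hat h-h^\circ|=o_P(1)$. Passing to subsequences, assume
$$\lambda_n:=m\varepsilon/\|f'\|\to\lambda\in[0,1].$$
Put $B=(L,m]$ and $\Delta=|\hat h^{\rm in}-h^\circ|$. Compare the maximiser with $(x^\circ,b^\circ)$ in Lemma 5:
$$\Delta^2+c|\hat h^{\rm out}|^2\le N_B(\hat x,\hat a)-N_B(x^\circ,b^\circ)+o_P(1).\tag{14}$$

**Case $\lambda=0$.** By (C1), $\rho_B\to0$. The right side of (14) is $o_P(1)$ by Lemma 3(a), which finishes this case.

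**Case $0<\lambda\le1$.** Now $m\asymp\sqrt n$, so (C1) gives $m/J\to0$. Let $\hat x^{\rm in}$ be $\hat x$ with the outliers set to zero. By Cauchy–Schwarz and the bound on the fraction of outliers,
$$\|X_B(\hat x,\hat a)-X_B(\hat x^{\rm in},a)\|\le\bigl(|\hat a-a|+2a_+\varepsilon^{3/4}|\hat h|\bigr)\bigl(\operatorname{av}\|P_B\xi_j\|^2\bigr)^{1/2}.$$
The right side is $O_P(\varepsilon^{3/4}\sqrt m)=o_P(1)$. Also $m|a(\hat x^{\rm in}-x^\circ)|\le\lambda_n\Delta$. Since $N_B\ge0$, (14) yields
$$\bigl(\Delta^2+c|\hat h^{\rm out}|^2\bigr)^{1/2}\le F(\Delta^*)+o_P(1),\tag{15}$$
where $\Delta^*=\max(1,\lambda_n)\Delta=\Delta+o_P(1)$.

By Lemma 6 and (15), $P(\Delta^*\in[r_0,r_1])\to0$ for all $0<r_0<r_1$. Since $\Delta^*$ is tight, $\Delta^*=o_P(1)$. Then, for each $r_0>0$, we have $F(\Delta^*)\le F(r_0)\le r_0$ with probability tending to one. So (15) also gives $|\hat h^{\rm out}|=o_P(1)$. This proves (ii). ∎

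## 6. Necessity: (iv) implies (i)

Assume (iv). The cutoff may now be as large as $n/2$, so Taylor expansion of $N$ is unavailable. We instead cancel most frequencies by coupling two data sets. The shift invariance used here is akin to the "statistical tilt symmetry" of elastic systems in random media.

### 6.1 Condition (C0)

The estimator is a function of $P_m\xi$. The frequencies above $m$ contribute $\delta_n\gamma$ to $G^1$, where $\gamma$ is an independent standard Gaussian vector and $\delta_n=\|f_{\bar m}'-f_m'\|/\|f'\|$. By Anderson's inequality,
$$P(|\hat u-\Pi G^1|\le\eta)\le P(\delta_n^2\chi^2_{J-1}/J\le\eta^2).$$
If $\delta_n\ge c$ along a subsequence, the right side is at most $1/2$ for small $\eta$, uniformly in $J\ge2$. This contradicts (iv). So (C0) holds, and (9) gives $|\hat u-u^\circ|=o_P(1)$.

### 6.2 The amplitudes

Use $Q(\hat x,\hat a)\ge Q(\hat x,a)$, formula (3), and Lemmas 1, 2 and 3(c). They give
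$$c|\hat h|^2\le2|\hat u|^2+O_P(1+\omega_n)|\hat h|+o_P(1).$$
Therefore
$$|\hat h|=O_P(1+\omega_n)=O_P(\sqrt{\log n}).\tag{16}$$
If $\omega_n\to0$, compare $(\hat x,\hat a)$ with $(\hat x,b^\circ)$, using (11), (12) and Lemma 3(c). We obtain $|\hat h^{\rm in}-h^\circ|^2+c|\hat h^{\rm out}|^2=o_P(1)$. Thus
$$\omega_n\to0\quad\Longrightarrow\quad|\hat h-h^\circ|=o_P(1).\tag{17}$$

### 6.3 An exchange inequality

**Lemma 7.** *Assume (iv). Let $B\subset(L,m]$ be deterministic, and suppose that $\omega_n\to0$ or $\rho_B/\log n\to\infty$. Let $\tau\in\mathbb R^J$ be a function of $P_B\zeta$, with $\max|\tau_j|\le C\varepsilon\log n$ and $|\tau|=O_P(\varepsilon)$. Define*
$$\operatorname{gain}(\tau)=\|\operatorname{av}a_jT_{-\tau_j}P_B\zeta_j\|^2-\|\operatorname{av}a_jP_B\zeta_j\|^2,\qquad\operatorname{cost}(\tau)=\|f'\|^2|a\tau|^2/\varepsilon^2 .$$
*Then $\operatorname{gain}(\tau)\le\operatorname{cost}(\tau)+o_P(1+\rho_B)$.*

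*Proof.* Subtracting $\operatorname{av}a_j^2\tau_j$ from every $\tau_j$ preserves the gain and does not increase the cost. So assume $\operatorname{av}a_j^2\tau_j=0$.

Let $B'=(L,m]\setminus B$. Define a second noise $\tilde\xi$ in $V_m^J$, through (10), by
$$P_L\tilde\xi=P_L\xi,\qquad(P_B\tilde\zeta_j)(t)=(P_B\zeta_j)(-t),\qquad P_{B'}\tilde\zeta_j=T_{-\tau_j}P_{B'}\zeta_j .$$
Reflections and translations are orthogonal maps, and $P_{B'}\zeta$ is independent of $(P_L\xi,P_B\zeta)$. Hence $\tilde\xi$ has the law of $P_m\xi$. It also has the same oracle point. Its noise fields satisfy
$$\tilde N_B(x^\circ+s,a)=N_B(x^\circ-s,a),\qquad\tilde N_{B'}(x,b)=N_{B'}(x+\tau,b).\tag{18}$$
Insert $\tilde\xi$ into (2), and let $\tilde Q$ and $(\tilde x,\tilde a)$ be the resulting criterion and estimator. The conclusions of Sections 6.1 and 6.2 hold for this estimator too.

Consider the four admissible points
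$$(\hat x,\hat a),\quad(\tilde x,\tilde a),\quad(\tilde x+\tau,\tilde a),\quad(\hat x-\tau,\hat a),$$
and attach to them $s=0,0,\tau,-\tau$ respectively. We claim that at each of them
$$\varepsilon^{-2}Q(x,b)=K_n-\operatorname{cost}(s)+N_B(x^\circ+s,a)+N_{B'}(x,b)+o_P(1+\rho_B),\tag{19}$$
with $K_n$ independent of the point, and that the analogous formula holds for $\tilde Q$.

In both cases of the lemma, Lemma 3(b) gives $N_B(x,a)=N_B(x^\circ+s,a)+o_P(\rho_B)$.

If $\omega_n\to0$, then (19) follows from (17), (12) and Lemma 3(c).

If $\rho_B/\log n\to\infty$, use (3) and (16). The terms $\varepsilon^{-2}\Gamma$, $N_{[1,L]}$, $N_B(x,b)-N_B(x,a)$, $\operatorname{cost}(s)$ and the nonconstant part of $\varepsilon^{-1}\langle S,X\rangle$ are all $O_P(\log n)=o_P(\rho_B)$. So (19) holds again.

By optimality of the two estimators,
$$Q(\hat x,\hat a)+\tilde Q(\tilde x,\tilde a)\ge Q(\tilde x+\tau,\tilde a)+\tilde Q(\hat x-\tau,\hat a).$$
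Substitute (19). By (18), the four $B'$ terms cancel exactly. What remains is
$$2N_B(x^\circ,a)\ge2N_B(x^\circ+\tau,a)-2\operatorname{cost}(\tau)+o_P(1+\rho_B).\qquad∎$$

### 6.4 The cubic obstruction

Let $M=\min(m,\lfloor1/\varepsilon\rfloor)$ and $k_n=\varepsilon^2M^3/J$. We show that $k_n\to0$.

Suppose instead that $k_n\ge c$ along a subsequence. Then $M\ge cn^{1/3}$, and for $B=(L,M]$ we have $1+\rho_B\asymp\rho_B\asymp\sqrt{k_n}$. Along a further subsequence, either $\omega_n\to0$ or $m/J\ge cn/\log n$. In the second case $J\le C\log n$ and $M\asymp\sqrt n$, so $\rho_B/\log n\to\infty$. Lemma 7 therefore applies.

We move the first half of the curves towards the second half. Put
$$g=J^{-1}\sum_{k>J/2}a_kP_B\zeta_k,\qquad z_j=\operatorname{sign}(a_j)P_B\zeta_j,\qquad s_j=\operatorname{sign}\langle z_j',g\rangle .$$
For fixed $\eta\in(0,1)$, let $\tau_j=\eta\varepsilon s_j$ for $j\le J/2$, and $\tau_j=0$ otherwise. Then $\operatorname{cost}(\tau)\le\eta^2\|f'\|^2$.

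Given $g$, the elements $T_{-\tau_j}z_j$, $j\le J/2$, are independent with a common mean $\mu$. At frequency $l$ we have $T_{-t}z=\cos(lt)z+l^{-1}\sin(lt)z'$. Since $s_j=-\operatorname{sign}\langle z_j,g'\rangle$,
$$E[s_jz_j\mid g]=-\sqrt{2/\pi}\,g'/\|g'\| .$$
Using $l\eta\varepsilon\le1$, we get
$$\langle\mu,g\rangle=\frac{\sqrt{2/\pi}}{\|g'\|}\sum_{l\in B}l\sin(l\eta\varepsilon)\|P_{\{l\}}g\|^2\ge c\eta\varepsilon\|g'\| .$$

Expand the squares in the gain. The diagonal terms cancel, and
$$E[\operatorname{gain}(\tau)\mid g]=\frac2J\sum_{j\le J/2}|a_j|\langle\mu,g\rangle+\frac{\|\mu\|^2}{J^2}\sum_{\substack{j,k\le J/2\\j\ne k}}|a_ja_k|\ge c\eta\varepsilon\|g'\| .$$
The element $g'$ is centred Gaussian with $E\|g'\|^2\ge cM^3/J$, so $E\|g'\|\ge c\sqrt{M^3/J}$. Hence
$$E\operatorname{gain}(\tau)\ge c\eta\sqrt{k_n}.$$

By Lemma 3(a) applied to $\zeta$, the ratio $\operatorname{gain}(\tau)/\sqrt{k_n}$ is bounded in $L^2$. We may therefore take expectations in Lemma 7:
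$$c\eta\sqrt{k_n}\le\eta^2\|f'\|^2+o(\sqrt{k_n}).$$
This is false for small $\eta$. Thus $k_n\to0$.

### 6.5 The square-root obstruction

Suppose (C2) fails. Along a subsequence, $m\ge\lambda\|f'\|/\varepsilon$ for some $\lambda>1$. Then $M\asymp\sqrt n$, so $k_n\to0$ forces $J/\sqrt n\to\infty$. In particular $\omega_n\to0$.

Take the single frequency $l=\lfloor\lambda\|f'\|/\varepsilon\rfloor$ and $B=\{l\}$, for which $\rho_B=O(1)$. Write $P_B\zeta_j=\sqrt2(\alpha_j\cos lt+\beta_j\sin lt)$, and set
$$\tau_j=\frac{\eta\beta_j\mathbf 1\{|\beta_j|\le\log n\}}{la_j}.$$
Then $\operatorname{cost}(\tau)\to\eta^2/\lambda^2$ in probability.

The coefficient of $\sqrt2\cos lt$ in $\operatorname{av}a_jT_{-\tau_j}P_B\zeta_j$ is
$$\operatorname{av}a_j(\alpha_j\cos l\tau_j+\beta_j\sin l\tau_j).$$
It has variance $O(1/J)$ and mean $\eta\operatorname{av}e^{-\eta^2/2a_j^2}+o(1)$. Also $E\|\operatorname{av}a_jP_B\zeta_j\|^2=2/J\to0$. Therefore
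$$\operatorname{gain}(\tau)\ge\eta^2e^{-\eta^2/a_-^2}+o_P(1).$$
Lemma 7 gives $e^{-\eta^2/a_-^2}\le\lambda^{-2}$, which is false for small $\eta$.

So (C2) holds. Then $m\le CM$, and $k_n\to0$ gives (C1). This proves (i). ∎

## 7. The risk, and the end of the proof of Theorem 1

Since $E|\Pi G^1|^2=1-1/J+o(1)$, statement (ii) implies (iii). It remains to show that (iii) implies (iv), and that $\liminf\mathcal R_n\ge1$. Both follow from the next identity, a form of the Cramér–Rao argument for equivariant estimators.

**Lemma 8.** *Along any subsequence on which $E|\hat u|^2=O(1)$,*
$$E|\hat u|^2=1-1/J+E|\hat u-\Pi G^1|^2+o(1).$$

*Proof.* Let $j\ne k$. Replacing $y_j$ by $T_sy_j$ adds $s$ to $\hat x_j-\hat x_k$, modulo $2\pi$. In law, it replaces the mean $a_jf_m+r_j$ in (2) by its translate. Differentiating the Gaussian density at $s=0$ gives
$$E\cos(\hat x_j-\hat x_k)=\varepsilon^{-1}E\Bigl[\sin(\hat x_j-\hat x_k)\bigl\{a_j\|f'\|G_j^1-\langle\xi_j,r_j'\rangle\bigr\}\Bigr].$$
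Here we added the frequencies above $m$ to the score. They are centred and independent of the estimator, so they do not change the expectation.

Multiply by $a_k^2/J^2$ and sum over $j\ne k$. Since $E|\hat x|^2=O(\varepsilon^2)$, the left side becomes $1-1/J+o(1)$.

On the right, the terms with $r_j'$ contribute $o(1)$ by Cauchy–Schwarz, because $\|r_j'\|\le m\|r_j\|=o(1)$. Since $|\sin t-t|\le t^2$, replacing the sine by its argument costs at most
$$C\varepsilon^{-1}\Bigl\{E|\hat x|^2\log n+E\bigl[|G_1^1|\mathbf 1\{|G_1^1|>\log n\}\bigr]\Bigr\}=o(1).$$
Because $\operatorname{av}a_k^2\hat x_k=0$, what remains is $E[\hat u\cdot G^1]=E[\hat u\cdot\Pi G^1]$. This expectation therefore equals $1-1/J+o(1)$. Expanding $E|\hat u-\Pi G^1|^2$ proves the lemma. ∎

Theorem 1 is proved.

## 8. Proof of Theorem 2

Put $R=\sqrt{1+\kappa_n}$. Then $\rho_{[1,m]}\le CR$, $\varepsilon R\to0$ and $\omega_n\to0$. By Lemma 4, $|\hat h|=O_P(R)$.

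Let $C_{jk}(s)=\langle T_{-s}P_m\xi_j,P_m\xi_k\rangle$, so that
$$N(x,a)=\operatorname{av}_{j,k}a_ja_kC_{jk}(x_j-x_k).$$
The array $C_{jk}'(0)$ is antisymmetric. Its entries with $j<k$ are centred and uncorrelated, with variance $2\sum_{l\le m}l^2$. Define
$$H_j=\frac\varepsilon{\|f'\|}\operatorname{av}_ka_kC_{jk}'(0).$$
Then $a\cdot H=0$ and $\operatorname{Cov}(H)=\kappa_n\Pi$.

For $j\ne k$ we have $EC_{jk}''(s)^2\le2m^5$. On $|s|\le K\varepsilon R$, the first-order Taylor remainder of $C_{jk}$ is therefore at most
$$K\varepsilon R\int_{-K\varepsilon R}^{K\varepsilon R}|C_{jk}''|=O_P(\varepsilon^2R^2m^{5/2})=o_P(R^2).$$
Combine this with (3), (9) and Lemmas 1, 2 and 3(c). Since $J$ is fixed, at admissible points with $|h|=O_P(R)$ we get
$$\varepsilon^{-2}Q(x,b)=K_n-|h-h^\circ|^2+2u\cdot H+o_P(R^2),$$
with $K_n$ independent of the point. Compare the maximiser with the point given by $u=u^\circ+H$ and $b=b^\circ$. This yields
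$$|\hat u-u^\circ-H|=o_P(R).$$

Along subsequences with $\kappa_n\to0$, we have $H=o_P(1)$.

Along subsequences with $\kappa_n\ge c$, we have $m\ge cn^{1/3}$. The vector $H$ is a sum of independent contributions from the individual frequencies. Since $\sum_{l\le m}l^4/(\sum_{l\le m}l^2)^2\to0$, Lyapunov's theorem gives $H/\sqrt{\kappa_n}\Rightarrow\mathcal N(0,\Pi)$. The frequencies up to $L$ contribute negligibly to $H$, and the others are independent of $u^\circ$.

Since $u^\circ\Rightarrow\mathcal N(0,\Pi)$, in both cases $\hat u/R\Rightarrow\Pi\gamma$, with $\gamma$ standard Gaussian in $\mathbb R^J$. Finally,
$$\frac{\sqrt n}R(\hat x_j-\hat x_1)=\frac\sigma{R\|f'\|}\Bigl(\frac{\hat u_j}{a_j}-\frac{\hat u_1}{a_1}\Bigr)\Rightarrow\frac\sigma{\|f'\|}\Bigl(\frac{\gamma_j}{a_j}-\frac{\gamma_1}{a_1}\Bigr),$$
jointly in $j$. This limit has the stated covariance. ∎
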